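\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\zb}{{\bar z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Surfaces with parallel mean curvature vector\\ in complex space forms of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: In a nonflat complex space form of any dimension, a surface with nonzero parallel mean curvature vector is totally real or depends on finitely many constants. We describe the totally real surfaces, the spheres, and the surfaces with a continuous symmetry. The last class contains a new family of complete surfaces in $\mathbb CH^3$.

\section{Main theorem}
Kenmotsu \cite{ken1} stated that a parallel mean curvature vector surface of a general type in $\mathbb CP^2$ or $\mathbb CH^2$ is determined by one harmonic function and five real constants. He later sharpened this \cite{ken2}: the holomorphic sectional curvature must be $-3|H|^2$, and two constants suffice. The other surfaces in these planes are treated in \cite{chen2,hirakawa,kenzhou}.

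In higher dimensions, pseudo-umbilical surfaces with nonzero parallel mean curvature vector are totally real (Sato \cite{sato}). Those which are not pseudo-umbilical lie in complex dimension at most five (Fetcu \cite{fetcu}, Ferreira and Tribuzy \cite{fertri}).

Let $\overline M^n[4\rho]$, $n\ge2$, $\rho\ne0$, be $\mathbb CP^n$ or $\mathbb CH^n$ with holomorphic sectional curvature $4\rho$. We call a surface {\it invariant} if some Killing field of $\overline M^n[4\rho]$ is tangent to it and does not vanish identically along it. Our result is as follows.
\medskip

{\bf Main Theorem} {\it Let $x:M\to\overline M^n[4\rho]$ be an immersion of a connected oriented surface with parallel mean curvature vector $H\neq0$.
\begin{enumerate}
\item[(1)] If $x$ is totally real, then it is one of the following:
\begin{enumerate}
\item[(a)] a minimal surface of a geodesic sphere, a horosphere, or a tube around $\mathbb CH^{n-1}$, tangent to the complex distribution of that hypersurface;
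\item[(b)] a constant mean curvature surface of a three-dimensional totally umbilical submanifold of a totally geodesic $\mathbb RP^n$ or $\mathbb RH^n$;
\item[(c)] a part of a flat orbit of a two-dimensional abelian group of isometries.
\end{enumerate}
\item[(2)] If $x$ is not totally real, then it lies in a totally geodesic complex submanifold of complex dimension at most four, and it is locally determined, up to congruence, by nine real constants.
\item[(3)] If $x$ is invariant and not totally real, then $4\rho=-3|H|^2$. Either $x$ lies in a totally geodesic $\mathbb CH^2$ and depends on two real constants, or it is locally congruent to exactly one of the surfaces $x_s$, $s\in\mathbb R$, of \S4. Each $x_s$ is complete, is full in $\mathbb CH^3$, and has nonconstant Kaehler angle.
\end{enumerate}}

The same equations give a Hopf-type theorem in every dimension.
\medskip

{\bf Corollary} {\it An immersed two-sphere with nonzero parallel mean curvature vector in $\mathbb CP^n$ or $\mathbb CH^n$ lies in a totally geodesic $\mathbb RP^n$ or $\mathbb RH^n$, and is minimal in a geodesic hypersphere of it.}
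\medskip

We compare these statements with earlier work. Hirakawa \cite{hirakawa} showed that there is no such sphere for $n=2$. For $n\ge3$, Fetcu \cite{fetcu} proved that such a sphere is pseudo-umbilical if its Kaehler angle is constant; the totally real case goes back to Chen and Ogiue \cite{chenogiue}. Lemma 2 lowers the bound five of \cite{fetcu,fertri} to four, which is attained by surfaces of type (b). The surfaces in $\mathbb CH^2$ in (3) are the known ones. The surfaces $x_s$ show that their list is no longer complete when $n\geq3$.

We have not been able to remove the invariance from (3), and we do not claim that the number nine is optimal. For $n=2$, all the surfaces listed in \cite{ken2} are invariant. That list rests on Lemma 1 of \cite{ken1} (see also \cite{ken3}), which we do not use. By (2), what is left is to decide whether the surfaces that are full in dimension three or four and not totally real must be invariant.

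\section{The structure equations in any dimension}
We rescale the ambient metric so that $|H|=1$, and put $\ve=\rho/2$. The complex structure is written as multiplication by $i$. We denote by $\ip{\ }{\ }$ the Hermitian product, linear in the first variable, whose real part is the metric. Let $z=u+iv$ be an isothermal coordinate, $ds^2=g|dz|^2$, and $K=-2(\log g)_{z\zb}/g$. Let $C$ be the cosine of the Kaehler angle, and set
$$X=\tfrac12(x_u-ix_v),\qquad Y=\tfrac12(x_u+ix_v),\qquad w=\ip XH .$$
Then $\ip XY=0$, $|X|^2=g(1+C)/2$, $|Y|^2=g(1-C)/2$, and $\ip YH=-\bar w$. With $\nabla_z=(\nabla_u-i\nabla_v)/2$, the formulas of Gauss and Weingarten read
\begin{gather}
\nabla_\zb X=\nabla_zY=\frac g2H,\quad \nabla_zX=\frac{g_z}gX+S,\quad \nabla_\zb Y=\frac{g_\zb}gY+T,\label{gauss}\\
\nabla_zH=-X-\frac{2p}gY,\qquad \nabla_\zb H=-Y-\frac{2\bar p}gX.\label{wein}
\end{gather}
Here \eqref{gauss} defines $S$ and $T$, and $2p=\ip SH+\ip HT$. The surface is pseudo-umbilical if and only if $p\equiv0$. We put
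$$\beta=\tfrac12g(C_z-w),\quad \nu=g(w/g)_z+pC,\quad \tau=\ip SY,\quad \Xi=\ip ST.$$
Differentiation of the products of $X,Y,H$ gives
\begin{equation}\label{prod}
\begin{gathered}
w_\zb=-\tfrac12gC,\quad \ip SX=-\ip YT=\beta,\quad \ip XT=-\tau,\\
\ip SH=p+\nu,\qquad \ip HT=p-\nu .
\end{gathered}
\end{equation}
The ambient curvature is $[\nabla_z,\nabla_\zb]V=\rho(\ip VXX-\ip VYY+gCV)$. Taking $V=X,Y$ and writing $G=(K-1)/2-\ve$, we get
\begin{equation}\label{cod}
\nabla_\zb S=g(G-3\ve C)X-pY,\qquad \nabla_zT=g(G+3\ve C)Y-\bar pX.
\end{equation}
Taking $V=H$, we get
$$p_\zb Y-\bar p_zX+pT-\bar pS=\ve g(\bar wX+wY+gCH).$$
We apply to this the map $V\mapsto\ip XV-\ip VY$, which annihilates $pT-\bar pS$ by \eqref{prod}. The result is
\begin{gather}
p_\zb=-3\ve gCw,\label{pz}\\
pT-\bar pS=W:=\ve g\{(1-3C)\bar wX+(1+3C)wY+gCH\}.\label{ricci}
\end{gather}
Hence $Q\,dz^2$, where $Q=p-3\ve w^2$, is holomorphic; this is the differential of Fetcu \cite{fetcu}. After the substitution $p=Q+3\ve w^2$, the equations for $x_\zb$, $\nabla_\zb X$, $\nabla_zY$, and $\nabla_\zb H$ form an analytic elliptic system. Thus $x$ is real analytic \cite{morrey}, and we may restrict it to an open subset of $M$ whenever convenient.

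\begin{lm} The following identities hold:
\begin{align}
&\tau_\zb=\tfrac12g(\nu+pC),\qquad \Xi_\zb=6\ve gC\tau,\label{E1}\\
&\bar p\nu+p\bar\nu=-\ve gC(g-6|w|^2),\label{E2}\\
&\bar p\tau+p\bar\beta=-\tfrac12\ve g^2w(1-3C^2),\label{E3}\\
&p\{C_{z\zb}+gC(1+6\ve-K/2)\}=6\ve C(w\beta-\bar w\tau),\label{E4}\\
&2\bar p\,\Xi=pg^2(3\ve C^2-G)+2\ve g(w\beta+\bar w\tau+gC\nu).\label{E5}
\end{align}
\end{lm}
Proof. Formula \eqref{E1} follows from \eqref{gauss}, \eqref{prod}, and \eqref{cod}. Computing $\ip WH$ and $\ip XW$ from both sides of \eqref{ricci} gives \eqref{E2} and \eqref{E3}. The $\zb$-derivatives of $\ip SX=\beta$ and $\ip YT=-\beta$ yield
\begin{equation}\label{norms}
\begin{aligned}
|T|^2+|S|^2&=g^2(3\ve C^2-G),\\
|T|^2-|S|^2&=-gC_{z\zb}+g^2C(G-3\ve-\tfrac12).
\end{aligned}
\end{equation}
Computing $\ip SW$ and $\ip WT$, we find
\begin{align*}
\bar p\,\Xi-p|S|^2&=\ve g\{(1-3C)w\beta+(1+3C)\bar w\tau+gC(p+\nu)\},\\
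p|T|^2-\bar p\,\Xi&=\ve g\{-(1+3C)w\beta-(1-3C)\bar w\tau+gC(p-\nu)\}.
\end{align*}
By \eqref{norms}, their sum is \eqref{E4} and their difference is \eqref{E5}. This proves Lemma 1.
\medskip

We realize $\overline M^n[4\rho]$ as $\{f\in\mathbb C^{n+1}:\ip ff=1/\rho\}/S^1$, where the Hermitian form has signature $(n,1)$ if $\rho<0$. Given a local lift $f$ of $x$, a vector field $V$ along $x$ is a function with values in $f^\perp$, and
\begin{equation}\label{lift}
df=dx+i\theta f,\qquad dV=\nabla V+i\theta V-\rho\ip V{dx}f.
\end{equation}
Here $\theta$ is a real 1-form with $d\theta=2\rho gC\,du\wedge dv$. Every such $\theta$ comes from some lift.

\begin{lm} If $p\not\equiv0$, then $x(M)$ lies in a totally geodesic complex submanifold of complex dimension at most four.
\end{lm}
Proof. Where $p\neq0$, \eqref{ricci} and its $z$-derivative, together with \eqref{cod}, express $T$ and $\nabla_zS$ as combinations of $X,Y,H,S$. So the derivatives of $f,X,Y,H,S$ are combinations of these five vectors. Their complex span is therefore constant, proving Lemma 2.

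\begin{lm} If $C\not\equiv0$, then $p\not\equiv0$ and $W\not\equiv0$.
\end{lm}
Proof. We have $w\not\equiv0$ by \eqref{prod}, so $p\not\equiv0$ by \eqref{pz}. Suppose $W\equiv0$. The right sides of \eqref{E2} and \eqref{E3} then vanish, so $g=6|w|^2$ and $C^2=1/3$. From $w_\zb=-gC/2$ we obtain $K=-2$ and $\nu=C(p+3w^2)$. Thus \eqref{E2} says $\re(w^2/p)=-1/3$. Since $\beta=-gw/2$ and $\tau=-p\bar\beta/\bar p$, \eqref{E4} becomes
$$2+6\ve=-6\ve\re(w^2/p)=2\ve .$$
Hence $\ve=-1/2$ and $|Q|=|p+3w^2/2|=g/4$. As $Q$ is holomorphic, $K=0$. This contradiction proves Lemma 3.

\section{Proof of the main theorem}
{\bf Totally real surfaces.} Let $C\equiv0$ and take $\theta=0$. Both $w$ and $p$ are holomorphic.

If $p\equiv0$, then $w\equiv0$ by \eqref{ricci}, and $e=f+H$ is constant by \eqref{wein} and \eqref{lift}. So $x(M)$ lies in the hypersurface $|\ip fe|=1/|\rho|$, whose unit normal along $x$ is $H$. Since $\ip ee=(1+\rho)/\rho$, this is a geodesic sphere, a horosphere, or a tube around $\mathbb CH^{n-1}$ according as $1+\rho$ is positive, zero, or negative. The surface is minimal in it and orthogonal to $iH$. This is (a).

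If $p\not\equiv0$, we choose $z$ so that $p=1$. Suppose first that $w\equiv0$. Then $S=T$ and $\beta=\nu=\tau=0$, so the products of $f,x_u,x_v,H,S$ are real. By \eqref{cod}, $\nabla_uS=(gG-1)x_u$ and $\nabla_vS=-(gG+1)x_v$. With \eqref{gauss} and \eqref{wein}, this shows that the real span of the five vectors is constant. So $x(M)$ lies in $\mathbb RP^n$ or $\mathbb RH^n$. By Chen \cite{chen1} and Yau \cite{yau}, a parallel mean curvature vector surface of a real space form which is not pseudo-umbilical has constant mean curvature in a totally umbilical three-dimensional submanifold. This is (b).

Suppose next that $w\not\equiv0$. By \eqref{E2} and \eqref{E3}, $\bar\nu=-\nu$ and $2\tau=g\bar w-\ve g^2w$. Inserting these in \eqref{E1} gives $w_z=\ve\bar wg_z$. Hence $\ve g_{z\zb}=-|w_z|^2/\bar w^2$, and the left side is real. As $w$ is holomorphic, it is constant, and then so is $g$. Now $f,X,Y,H,S$ have constant products and satisfy a linear system with constant coefficients. Therefore the translations of $z$ are induced by unitary maps of their span. This is (c), and (1) is proved.
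\medskip

{\bf Finite dependence.} Let $C\not\equiv0$. By Lemma 3, we may work on the open dense set where $pW\ne0$. We look for an analogue of the relation $|a_1|^2=t_6$ of \cite{ken1}.

Let $D,\bar D$ be the covariant derivatives of tensors in the directions $\partial_z,\partial_\zb$. We evaluate tensors on an orthonormal frame of $M$, so that $g=1$, and put $p_1=Dp$. A quantity is called {\it basic} if it is a universal real analytic expression in $X,Y,H,S,T$ and their Hermitian products. By \eqref{gauss}--\eqref{pz} and \eqref{norms}, the following are basic: $K$, $\bar Dp$, $\bar DS$, $DT$, and the first derivatives of $X,Y,H,C,w,W$. Hence $\bar Dp_1=D\bar Dp+Kp$ is also basic. Differentiating \eqref{ricci}, we have
\begin{equation}\label{third}
\bar p\,DS=p_1T+(\mbox{basic}),\qquad p\,\bar DT=\bar p_1S+(\mbox{basic}).
\end{equation}
So the derivatives of any basic quantity are affine in $p_1,\bar p_1$, with basic coefficients. The same holds for $\bar DDS$, which differs from $D\bar DS$ by a basic curvature term. Applying $\bar D$ to the first equation of \eqref{third}, we find that
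$$|p_1|^2\left(\frac T{\bar p}-\frac Sp\right)=\frac{|p_1|^2}{|p|^2}W$$
is affine in $p_1,\bar p_1$ as well. The real part of its product with $W$ gives
\begin{equation}\label{circle}
|p_1-\zeta|^2=R,\qquad \zeta,\ R\ \mbox{basic}.
\end{equation}
Where $p_1\ne\zeta$, the $D$-derivative of \eqref{circle} expresses $Dp_1$ in terms of $p_1$, $\bar p_1$, and basic quantities. Where $p_1\equiv\zeta$ on an open set, $p_1$ is itself basic. One of these two cases holds near each point of an open dense set.

In either case, $(x,X,Y,H,S,T,p_1)$ satisfies a universal system of ordinary differential equations along the geodesics of $M$ issuing from the point, the frame being parallel. Its initial value therefore determines the germ of $x$. Rotate the frame so that $p>0$ at the point. By \eqref{prod}, \eqref{E2}, and \eqref{E3}, the eight real numbers
$$C,\quad \re w,\quad \im w,\quad p,\quad \re\beta,\quad \im\beta,\quad \im\nu,\quad |S|$$
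determine $X,Y,H,S$ up to a unitary map, and \eqref{ricci} determines $T$. The ninth number is the position of $p_1$ on the circle \eqref{circle}. With Lemma 2, this proves (2).
\medskip

{\bf Invariant surfaces.} Let $x$ be invariant and $C\not\equiv0$. Killing fields of $\overline M^n[4\rho]$ are holomorphic. So on an open set where $C\neq0$, we can choose $z$ such that all the scalar functions of \S2 depend only on $u$. Then $Q$ is constant. By \eqref{prod},
$$w=t+im,\qquad t_u=-gC,\qquad m\ \mbox{a real constant}.$$
We use $t$ as the variable and denote $d/dt$ by a prime, so that $\partial_z=\partial_\zb=-(gC/2)\,d/dt$ on these functions. The functions $w$, $\bar w$, $p=Q+3\ve w^2$, and $\bar p$ are polynomials in $t$. When $t$ is continued to complex values, the bar, $\re$, $\im$, and $|\ |^2$ denote the continuations from the real axis. Put
$$y=C^2,\qquad h=\tfrac14(g-wg'),\qquad \chi=3\ve w/p,\qquad A=\re(\bar pw).$$
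Then $\nu=C(p-2h)$, $\beta=-g(gy'+4w)/8$, and $K=-(2yg''+y'g')/4$. Equations \eqref{E1}--\eqref{E4} become
\begin{align}
&\tau'=2(h-p),\qquad \Xi'=-12\ve\tau,\label{O1}\\
&Ag'=A'g-\ve g^2-2|p|^2,\label{O2}\\
&8\tau\bar p/p=g^2\{y'+4\chi(y-\tfrac13)\}+4g\bar w,\label{O3}\\
&gy''+2g'y'+2g''y+8+48\ve=48\ve(w\beta-\bar w\tau)/(pg).\label{O4}
\end{align}
We eliminate $\tau$ in two ways. First, we insert \eqref{O3} in \eqref{O4}. Second, we apply $d/dt+2(\chi-\bar\chi)$ to \eqref{O3}, which turns its left side into $16(h-p)\bar p/p$; we then take the real part and divide by $g$. We obtain
\begin{equation}\label{two}
gy''+(2g'+4g\re\chi)y'+\ell_jy+r_j=0\qquad(j=1,2),
\end{equation}
with $\ell_j,r_j$ as in the Appendix. Thus $Ly=r_2-r_1$, where $L=\ell_1-\ell_2$ is given by
\begin{equation}\label{L}
|p|^2L=2|p|^2g''-24\ve Ag'+(144\ve^2|w|^2-12\ve\re p)g .
\end{equation}
By \eqref{O2}, $\ell_j$ and $r_j$ are rational functions of $t$ and $g$.

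\begin{lm} $g$ is an algebraic function of $t$, and none of its branches has a pole at a finite point.
\end{lm}
Proof. If $L\not\equiv0$, then $y$, and hence $\tau$, is rational in $t$ and $g$. By \eqref{O1}, the function $\Psi=\tau+wg/2+2\int p\,dt$, also rational in $t$ and $g$, satisfies $\Psi'=g$. If $g$ were transcendental, then
$$\Psi_t+\Psi_g\,(A'g-\ve g^2-2|p|^2)/A=g$$
would be an identity in two independent variables. Let $d$ be the order of growth of $\Psi$ as $g\to\infty$. The left side has order $d+1\geq 2$ if $d\ge1$, and is bounded if $d\le0$. This is impossible, so $g$ is algebraic. If $L\equiv0$, then $g$ is again algebraic, because \eqref{O2} makes $L$ a cubic polynomial in $g$ with leading coefficient $4\ve^2/A^2$.

Suppose that a Puiseux branch of $g$ has a pole at $t_0$. Then $A(t_0)\ne0$, since otherwise $\ve g^2$ dominates all the other terms of \eqref{O2}. The equation for $1/g$ is then regular, so the pole is unramified and simple, with a residue $r\neq0$. If $L\not\equiv0$, this contradicts $\Psi'=g$.

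If $L\equiv0$, we use $(|p|^2)'=12\ve A$. The right side of \eqref{L} has a triple pole if $|p|^2(t_0)\ne0$, and otherwise has the leading term $72\ve A(t_0)r(t-t_0)^{-2}$. This is again a contradiction, proving Lemma 4.

\begin{lm} $\ve=-3/8$, and $g=\frac92t^2+s$ for a real constant $s$.
\end{lm}
Proof. As $t\to\infty$, $A\sim3\ve t^3$ and $|p|^2\sim9\ve^2t^4$. So \eqref{O2} forces every branch to satisfy $g\sim\lambda t^2$, where $\lambda\ne0$ and $18\ve=\lambda(3-\lambda)$. Since $\chi\sim1/t$, the formulas in the Appendix give
$$\ell_1,\ell_2\to12\lambda,\qquad r_1\to24+48\ve-\tfrac83\lambda,\qquad r_2\to16-4\lambda+48\ve/\lambda .$$
If $L\not\equiv0$, then $y$ is algebraic. It is bounded at infinity, for a leading term $t^k$ with $k>0$ would leave the term $\lambda(k+3)(k+4)t^k$ in \eqref{two}. Since $L\to0$, in both cases
$$0=\lim(r_1-r_2)=12\lambda-\tfrac83\lambda^2 .$$
Thus $\lambda=9/2$ on every branch, and $\ve=-3/8$. For $\Omega=g-9t^2/2$, equation \eqref{O2} now reads
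$$A\Omega'=\tfrac38\Omega^2+A'(0)\Omega-2|p(0)|^2 .$$
If a branch of $\Omega$ grew like $t^k$ with $0<k<2$, the two sides would have the different orders $k+2$ and $2k$. So the algebraic function $\Omega$ has no poles at all and is constant, proving Lemma 5.
\medskip

Now $h'=p'$, so $c=p-h$ is constant. Equation \eqref{O2} says
\begin{equation}\label{hc}
2(|h|^2-|c|^2)=\ve g(g-6|w|^2),
\end{equation}
and at $t=0$ this is $8|c|^2=s(2s-9m^2)$. Put $y_0=1-4|w|^2/g$ and $\eta=y-y_0$. The Gram determinant of $X,Y,H$ is $-g^2\eta/4$.

\begin{lm} Either $\eta\equiv0$, or $m=0$, $p=-g/4$, and $g^2\eta$ is a negative constant.
\end{lm}
Proof. We have $3\ve y-G=\frac18+\frac98(y+ty')$. For $y=y_0$, one computes $\beta=2\bar wh$ and $g^2(3\ve y-G)=4(|h|^2+|c|^2)$. With \eqref{hc} and $(gy_0)''=1$, this shows that
$$(y,\tau,\Xi)=(y_0,\,-2wc,\,4hc)$$
solves \eqref{O1}, \eqref{O3}, \eqref{O4}, and \eqref{E5}. These equations are affine in $(y,\tau,\Xi)$. Hence $L\eta=0$, $\tau_0=\tau+2wc$ is constant, and $\Xi_0=\Xi-4hc$ equals $-12\ve\tau_0t$ plus a constant. Moreover,
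\begin{gather}
(p^2\eta)'=8\tau_0|p|^2/g^2,\label{eta}\\
2\bar p\,\Xi_0=\tfrac98pg^2(\eta+t\eta')+2\ve g\{-\tfrac18wg^2\eta'+\bar w\tau_0+g\eta(c-h)\}.\label{xi}
\end{gather}
We continue $\eta$ to $t\to+\infty$ by \eqref{eta}. There $p/g$ and $h/g$ tend to $-1/4$, so $g^2\eta/t\to8\tau_0$ and $g^2\eta'\to-24\tau_0$. Dividing \eqref{xi} by $gt$ and passing to the limit, we get $6\ve\tau_0=(\frac92+12\ve)\tau_0=0$. Hence $\tau_0=0$, and $p^2\eta$ is constant.

If $\eta\not\equiv0$, the polynomial $p^2$ is real. So $p$ is real and $m=0$. Then \eqref{L} gives $0=L=2p(g/p)''$, and therefore $g/p=-4$. The sign of $g^2\eta$ follows from the Gram determinant. This proves Lemma 6.
\medskip

If $\eta\equiv0$, then
$$H=\frac{2\bar w}{g(1+C)}X-\frac{2w}{g(1-C)}Y$$
where $w\ne0$. Differentiating this, we see that $S$ and $T$ are combinations of $X$ and $Y$, with coefficients given by \eqref{prod}. So the span of $f,X,Y$ is constant, and $x$ is determined by $(s,m,c)$. These four real numbers satisfy one relation, and one more of them is removed by a real scaling of $z$. If $\eta\not\equiv0$, we use this scaling to make $g^2\eta=-1$. We have arrived at the following.

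\begin{thm} Let $x$ be invariant and not totally real, with $|H|=1$. Then $4\rho=-3$. Either $x$ lies in a totally geodesic $\mathbb CH^2$ and depends on two real constants, or in a suitable coordinate
\begin{equation}\label{data}
w=t,\qquad g=\tfrac92t^2+s,\qquad p=-\tfrac14g,\qquad t_u^2=g^2-4gt^2-1,
\end{equation}
where $t=t(u)$ is real and nonconstant.
\end{thm}
Part (3) follows from Theorem 1 and Theorem 2 below.
\medskip

{\bf Proof of Corollary}\quad On a sphere $Q=0$, so $p=3\ve w^2$. Near a zero of $w$, \eqref{E2} gives $C=O(|w|^2)$, and hence $w_\zb=O(|w|^2)$. If $w\not\equiv0$, the lowest homogeneous term of its Taylor series is therefore holomorphic. So all zeros of the form $w\,dz$ are isolated and of positive index. This is impossible, because the canonical bundle has degree $-2$. Thus $w$, $C$, and $p$ vanish, and we are in case (a).

The lift with $\theta=0$ is global, and $f_{z\zb}=\frac g2(e-(1+\rho)f)$ with $e=f+H\ne0$. Integration over $M$ shows $\rho\ne-1$. The nonconstant map $\varphi=f-e/(1+\rho)$ satisfies $\varphi_{z\zb}=-\frac12(1+\rho)g\varphi$, so $1+\rho>0$. Also,
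$$\ip\varphi e=0,\quad \ip{d\varphi}\varphi=0,\quad |\varphi|^2=\frac1{1+\rho},\quad |\varphi_z|^2=|\varphi_\zb|^2=\frac g2 .$$

We finish with the classical argument for minimal spheres (cf.\ \cite{bjrw}). Let $j\geq2$, and suppose $\ip{\partial_z^k\varphi}\varphi=0$ for $1\le k<j$. Then
$$\ip{\partial_z^j\varphi}{\varphi_z}=\tfrac12\partial_z^{j-1}g=-\ip{\partial_\zb\partial_z^j\varphi}\varphi .$$
So $\ip{\partial_z^j\varphi}\varphi dz^j$ is a holomorphic differential, and it vanishes. The same induction applies to $\partial_\zb$.

By the equation for $\varphi_{z\zb}$, each derivative $\partial_u^j\partial_v^k\varphi$ is a real multiple of $\varphi$ plus a combination of the $\partial_z^l\varphi$ and $\partial_\zb^l\varphi$ with $l\ge1$. Its product with $\varphi$ is therefore real. By analyticity, any two values of $\varphi$ have a real product. Hence $e$ and the values of $f$ lie in a real subspace on which the Hermitian form is real. So $x(M)$ lies in $\mathbb RP^n$ or $\mathbb RH^n$, where it is minimal in a geodesic sphere centered at $[e]$. This proves the corollary.

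\section{The family in $\mathbb CH^3$}
We integrate \eqref{data}. Take the lift with $\theta=\frac32t\,dv$. By \eqref{wein} and \eqref{lift},
\begin{equation}\label{fH}
\begin{aligned}
f_u&=x_u,& f_v&=x_v+\tfrac32it f,\\
H_u&=-\tfrac12x_u,\qquad& H_v&=-\tfrac32x_v+\tfrac32it(H-f).
\end{aligned}
\end{equation}
In this section we put $e=-H-f/2$, $\gamma=f-e$, and $a=ie_v$. Then $e$ and $a$ do not depend on $u$, and
\begin{equation}\label{vder}
\gamma_v=-\tfrac32it e,\quad e_v=-ia,\quad x_u=\gamma_u,\quad x_v=-i(a+\tfrac32t\gamma+3te).
\end{equation}
We have $\ip ff=-4/3$, $\ip{x_u}H=0$, and $\ip{x_v}H=2it$. It follows that $\ip ee=2/3$, that $e$ is orthogonal to $\gamma,\gamma_u,a$, and that the Gram matrix of $\gamma,\gamma_u,a$ is
\begin{equation}\label{gram}
\begin{pmatrix}-2&0&t\\0&g&t_u\\t&t_u&s\end{pmatrix}.
\end{equation}
Its determinant is $-2(g^2-4gt^2-t_u^2)=-2$. By \eqref{lift} and \eqref{vder},
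\begin{equation}\label{mean}
\nabla_ux_u+\nabla_vx_v-2gH=\gamma_{uu}-\tfrac92ta-\tfrac12(9t^2+s)\gamma-b,
\end{equation}
where $b=ia_v-\frac32se$ is independent of $u$.

The left side of \eqref{mean} is zero, so \eqref{gram} gives $\ip b\gamma=0$. Differentiating this twice in $u$, we get $\ip bb+\frac92t\ip ba=0$. As $t$ is not constant, $\ip bb=0$. Since $\gamma^\perp$ is positive definite, $b=0$. Thus $a_v=-\frac32ise$ and
\begin{equation}\label{newton}
\gamma_{uu}=\tfrac92ta+\tfrac12(9t^2+s)\gamma,\qquad t=\ip\gamma a .
\end{equation}
From now on, $\gamma,a,e$ denote the values at $v=0$. By \eqref{gram} and \eqref{newton}, $\gamma$ moves in the hyperbolic plane $\ip\gamma\gamma=-2$ of a real subspace $\mathbb R^{2,1}$, which contains $a$ and is orthogonal to $e$. Solving the linear equations in $v$, we obtain
\begin{equation}\label{explicit}
f(u,v)=\exp(vB)\,(\gamma(u)+e),\qquad BV=-\tfrac32i(\ip Vae+\ip Vea).
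\end{equation}

We turn to the converse. Let $s\in\mathbb R$, and let $\mathbb C^{3,1}$ be the complexification of the orthogonal sum $\mathbb R^{2,1}\oplus\mathbb Re$, where $\ip ee=2/3$. Choose numbers $t$ and $t_u\ne0$ satisfying \eqref{data} with $g>0$. The matrix \eqref{gram} has signature $(2,1)$, so it is the Gram matrix of a basis $\gamma(0),\gamma_u(0),a$ of $\mathbb R^{2,1}$. Let $\gamma$ be the solution of \eqref{newton} with these initial values, on its maximal interval $I$. Put $t=\ip\gamma a$ and $g=\frac92t^2+s$ on $I$.

The functions $\phi=\ip\gamma\gamma+2$ and $\psi=\ip{\gamma_u}{\gamma_u}-g$ satisfy
$$\phi_{uu}=2\psi+(9t^2+s)\phi,\qquad \psi_u=\tfrac12(9t^2+s)\phi_u,$$
so they vanish. Also, $\det(\gamma,\gamma_u,a)$ is constant. Hence \eqref{gram} and the last equation of \eqref{data} hold on $I$. Since $B$ is skew-Hermitian, \eqref{explicit} defines an invariant map
$$x_s:I\times\mathbb R\longrightarrow\mathbb CH^3=\overline M^3[-3].$$
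The admissible initial values of $t$ form a line or two opposite half-lines, and $t(u)$ runs through the whole component. So, by \eqref{gram}, another initial choice changes $x_s$ only by a congruence and by $u\mapsto\pm u+u_0$, $v\mapsto\pm v$.

Formula \eqref{vder} holds for $x_s$, and shows that the induced metric is $g(du^2+dv^2)$. The field $H=-\frac12\exp(vB)(\gamma+3e)$ is a unit normal field. It satisfies \eqref{fH}, so it is parallel. By \eqref{mean} and \eqref{newton}, it is the mean curvature vector. The vectors $f,f_u,f_v,f_{uv}$ span $\mathbb C^{3,1}$ at the origin, so $x_s$ lies in no totally geodesic $\mathbb CH^2$. The Kaehler angle is not constant, because
$$C^2=\frac{t_u^2}{g^2}=\frac19+\frac{8s}{9g}-\frac1{g^2}.$$

By \eqref{data}, $g\ge1$, so $\int\sqrt g\,du$ diverges at an infinite end of $I$. At a finite end, $\gamma$ is unbounded in the hyperbolic plane, because its speed is a function of its position. Its length $\int\sqrt g\,du$ then diverges too. Hence the metric is complete.

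Finally, let $\mu=4t^2/g$ be the squared length of the tangential part of $iH$. Then $s=(1-9\mu/8)(1-C^2-\mu)^{-1/2}$, so $s$ is a local invariant of the surface. We summarize:

\begin{thm} For each $s\in\mathbb R$, formulas \eqref{newton} and \eqref{explicit} define a complete invariant surface $x_s$, full in $\overline M^3[-3]$, with parallel mean curvature vector of length one and nonconstant Kaehler angle. No two of these surfaces are locally congruent. Every surface satisfying \eqref{data} is locally congruent to $x_s$.
\end{thm}

\section{Appendix}
The coefficients in \eqref{two} are
\begin{align*}
\ell_1&=2g''+8g|\chi|^2,\\
\ell_2&=8g'\re\chi+12\ve g\re(1/p)-8g|\chi|^2,\\
r_1&=8+48\ve+16\re(\chi w)-\tfrac83g|\chi|^2,\\
r_2&=4-\frac{\ell_2}3+\frac{4tg'}g+16m\im\chi-\frac{16}g\re\frac{(h-p)\bar p}p .
\end{align*}
The computations of \S3 use the relations
\begin{gather*}
p'=2\chi p,\qquad \chi'=3\ve/p-2\chi^2,\qquad (|p|^2)'=12\ve A,\\
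A'=\re p+6\ve|w|^2,\qquad A=3\ve t^3+A'(0)t+A(0).
\end{gather*}

\end{document}
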